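\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ninf}[1]{\| #1 \|_{\infty}}
\newcommand{\nW}[2]{\| #1 \|_{W^{#2}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Polynomial Decay Rates of Neutral Plasmas by Comparison with Free Streaming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the multispecies Vlasov-Poisson system in $\R^3$ with zero net charge. Mattingly, Pankavich, and Ben-Artzi showed that the charge density and electric field can decay like $t^{-m-3}$ and $t^{-m-2}$ for every integer $m\ge0$, and they identified the asymptotic profiles. We give short, self-contained proofs of both results. After a pseudo-conformal inversion, the faster decaying solutions come from a contraction on the charge density. The profiles come from one Gronwall inequality, which compares the density with that of the freely streaming limit. Neither an induction on the order of decay nor a wave operator theorem is needed. We also correct one of the stated rates: the lower bound for field derivatives of order two and higher cannot hold, and we replace it with the exact rate of the solutions constructed.
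\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A collisionless plasma with $N$ species is described by phase space densities $f^\alpha(t,x,v)\geq 0$, where $\alpha=1,\dots,N$, $t\ge0$, and $x,v\in\R^3$. Let $q_\alpha\in\R$ and $m_\alpha>0$ be the charge and mass of a particle of species $\alpha$, and put $\kappa_\alpha=q_\alpha/m_\alpha$. In the electrostatic regime the densities solve the Vlasov-Poisson system
\begin{equation}
\tag{VP}\label{VP}
\left\{\begin{aligned}
&\partial_tf^\alpha+v\cdot\nabla_xf^\alpha+\kappa_\alpha E\cdot\nabla_vf^\alpha=0,\\
&\rho=\sum_{\alpha}q_\alpha\int f^\alpha\,dv,\qquad E=\nabla\Delta^{-1}\rho=\frac{x}{4\pi|x|^3}*\rho,
\end{aligned}\right.
\end{equation}
with $f^\alpha(0)=f_0^\alpha$. The net charge $\mcM=\int\rho(t,x)\,dx$ does not depend on time, and the plasma is called neutral when $\mcM=0$.

Nonnegative data in $C^k_c(\R^6)$, $k\geq1$, launch a unique global $C^k$ solution, whose support is bounded on bounded time intervals \cite{LP,Pfaf,Schaeffer}; see also \cite{Rein}. For small data, $\rho$ and $E$ decay at least at the dispersive rates $t^{-3}$ and $t^{-2}$ \cite{BD}. These rates cannot be exceeded when $\mcM\neq0$ \cite{Pankavich}. In a neutral plasma the charges may cancel as $t\to\infty$, and Mattingly, Pankavich, and Ben-Artzi \cite{MPB} proved that this can improve both rates by any integer power of $t$. The purpose of this paper is to give a simpler proof of their results.

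\medskip
\textbf{Organization of the paper.}
The rest of Section \ref{sec:intro} recalls earlier work, states the two theorems, and introduces the variables in which we prove them. Section \ref{sec:lemmas} collects the lemmas and Section \ref{sec:proofs} proves the theorems. The proof of one lemma, on higher derivatives of the distribution functions, is left to Section \ref{sec:derivs}.

\subsection{Overview}
We write $A(t)\lesssim B(t)$ if $A(t)\le CB(t)$ for all large $t$, with $C$ independent of $t$, and $A\sim B$ if $A\lesssim B$ and $B\lesssim A$. We assume that charges of both signs occur among the $q_\alpha$, since otherwise neutrality forces $\rho\equiv0$.

\textbf{Field decay assumption.} As in \cite{MPB,Pankavich}, the solutions under study have compactly supported data of any size and satisfy
\begin{equation}
\tag{A}\label{A}
\ninf{E(t)}\lesssim t^{-p}\qquad\text{for some }p>\tfrac53.
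\end{equation}

Apart from the global existence theorem above, we use only textbook facts: the Gronwall and Landau-Kolmogorov inequalities, the contraction principle, and Newton's formula for the field of a radial charge.

\subsection{Review of Previous Results}

\subsubsection{Modified Scattering}
Small solutions converge along logarithmically corrected free trajectories \cite{CK,IPWW}. Pankavich \cite{Pankavich} proved this for all solutions satisfying \eqref{A}. He also showed that the correction disappears, and that $\rho$ and $E$ gain a power of decay, if the limiting charge density vanishes. Lemma \ref{Ldisp} reproves the part of his work that we need.

Flynn, Ouyang, Pausader, and Widmayer \cite{FOPW} constructed solutions with a prescribed modified scattering state; see also \cite{Bigorgne,ST}. They observed that two species can scatter linearly. The inversion \eqref{inv}, which we use throughout, is taken from their paper.

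\subsubsection{Higher Order Expansions}
Polyhomogeneous expansions of $\rho$ and $E$ were obtained in \cite{BVR,ST}. The work closest to ours is \cite{MPB}. It starts from the theorems of \cite{Pankavich} and argues by induction on the order of decay. Each step estimates a family of spatial moments and their velocity derivatives, together with a hierarchy of weighted derivatives of the distribution functions. Examples are then obtained by applying the wave operator of \cite{FOPW} to states built from Gegenbauer polynomials. The same authors have since carried this inductive scheme over to the relativistic Vlasov-Maxwell system \cite{MPB2}.

\subsection{Notation}
Let $\N_0=\N\cup\{0\}$, and write $W^k$ for $W^{k,\infty}$. Following \cite{MPB}, put $g^\alpha(t,x,v)=f^\alpha(t,x+vt,v)$ and
\begin{equation}
\label{rhol}
\rho_{\ell,\infty}(v)=\lim_{t\to\infty}\sum_\alpha q_\alpha\sum_{|\beta|=\ell}\frac1{\beta!}\int(-y)^\beta D_v^\beta g^\alpha(t,y,v)\,dy,
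\qquad E_{\ell,\infty}=\nabla\Delta^{-1}\rho_{\ell,\infty}.
\end{equation}
Under \eqref{A} the limit exists for $\ell=0$ (Lemma \ref{Ldisp}). If it vanishes and the data are in $C_c^{m+1}$, then $g^\alpha(t)$ converges in $C^m$ to a function $f_\infty^\alpha$, with supports in a fixed compact set (Lemma \ref{Lreg}). In that case $\rho_{\ell,\infty}$ exists for all $\ell\le m$ and is obtained by writing $f^\alpha_\infty$ for $g^\alpha(t)$ in \eqref{rhol}.

\subsection{Main Results}
The first theorem says that every polynomial rate occurs. It is \cite[Theorem 1.3]{MPB}, with the correction described in Remark \ref{Rcorr}.

\begin{theorem}
\label{T1}
For every $m\in\N_0$ there is a solution of \eqref{VP}, with each $f^\alpha\in C^{m+1}([0,\infty)\times\R^6)$ nontrivial and with compactly supported data, such that $\mcM=0$, \eqref{A} holds, and
\[
\ninf{\rho(t)}\sim t^{-m-3},\qquad \ninf{E(t)}\sim t^{-m-2},\qquad \ninf{\nabla_xE(t)}\sim t^{-m-3}.
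\]
If $m=0$, there are $f^\alpha_\infty\in C_c(\R^6)$ with
\begin{equation}
\label{modscat}
\sup_{x,v}\big|f^\alpha\big(t,x+vt-\kappa_\alpha\ln(t)E_{0,\infty}(v),v\big)-f^\alpha_\infty(x,v)\big|\lesssim t^{-1}\ln^4(t).
\end{equation}
If $m\geq1$, there are $f^\alpha_\infty\in C_c^\infty(\R^6)$ with $\ninf{g^\alpha(t)-f_\infty^\alpha}\lesssim t^{-m}$, and
\[
\ninf{\nabla^k_xE(t)}\sim t^{-m-2-k}\qquad\text{for }k=1,\dots,m.
\]
\end{theorem}

The second theorem describes every solution whose first $m$ limiting densities vanish.

\begin{theorem}
\label{T2}
Let $m\in\N$, and let $f^\alpha$ be a $C^{m+1}$ solution of \eqref{VP} with data in $C_c^{m+1}(\R^6)$ that satisfies \eqref{A}. If $\rho_{\ell,\infty}\equiv0$ for $\ell=0,\dots,m-1$, then
\begin{gather}
\label{T2a}
\sup_x\Big|t^{m+3}\rho(t,x)-\rho_{m,\infty}\Big(\frac xt\Big)\Big|+\sup_x\Big|t^{m+2}E(t,x)-E_{m,\infty}\Big(\frac xt\Big)\Big|\lesssim t^{-1},\\
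\label{T2b}
\ninf{\nabla_xE(t)}\lesssim t^{-m-3},\qquad \ninf{\nabla^k_xE(t)}\lesssim t^{-m-4}\ln(t)\quad\text{for }2\le k\le m+1.
\end{gather}
Moreover $\nW{g^\alpha(t)}{m+1}\lesssim1$, and there are $f^\alpha_\infty\in C^m_c(\R^6)$ such that
\begin{equation}
\label{T2c}
\ninf{\nabla_x^i\nabla_v^j(g^\alpha(t)-f^\alpha_\infty)}\lesssim\max\{t^{-m},t^{j-m-1}\}\qquad\text{for }0\le i+j\le m.
\end{equation}
\end{theorem}

\begin{remark}
With $n=m-1$, Theorem \ref{T2} contains \cite[Theorem 1.4]{MPB}. The profiles subtracted from the field derivatives in that theorem vanish by hypothesis. Its estimates for these derivatives therefore read $\ninf{\nabla_x^kE}\lesssim t^{-m-3}$ for $1\le k\le m$ and $\ninf{\nabla_x^{m+1}E}\lesssim t^{-m-4}\ln(t)$. Both follow from \eqref{T2b}.
\end{remark}

\begin{remark}
\label{Rcorr}
In \cite[Theorem 1.3]{MPB} the rate of the field derivatives is stated as $\ninf{\nabla_x^kE(t)}\sim t^{-m-3}$ for all $k=1,\dots,m$. Theorem \ref{T1} gives this upper bound for every $k$, and the lower bound for $k=1$. For $k\geq2$ the lower bound is false: every solution with the other properties listed there obeys \eqref{T2b}. We prove this at the end of Section \ref{sec:proofs}. All remaining assertions of that theorem are contained in Theorem \ref{T1}.
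\end{remark}

\subsection{Strategy of the Proof}
For $t\geq1$ we use the pseudo-conformal inversion
\begin{equation}
\label{inv}
s=\frac1t,\qquad z=\frac xt,\qquad y=x-vt,
\end{equation}
and set
\[
h^\alpha(s,z,y)=f^\alpha(t,x,v),\qquad \varrho(s,z)=t^3\rho(t,x),\qquad\mcE(s,z)=t^2E(t,x).
\]
By the chain rule, \eqref{VP} is equivalent to
\begin{equation}
\tag{VP$_h$}\label{VPh}
\left\{\begin{aligned}
&\partial_sh^\alpha+y\cdot\nabla_zh^\alpha+\kappa_\alpha s^{-1}\mcE\cdot\nabla_yh^\alpha=0,\\
&\varrho=\sum_\alpha q_\alpha\int h^\alpha\,dy,\qquad\mcE=\nabla\Delta^{-1}\varrho
\end{aligned}\right.
\end{equation}
on $0<s\le1$. We also have
\begin{equation}
\label{dict}
g^\alpha(t,y,v)=h^\alpha(s,v+sy,y),\qquad\nabla_x^kE(t,x)=s^{2+k}\nabla_z^k\mcE(s,z).
\end{equation}
Thus the theorems concern the order to which $\varrho$ vanishes at $s=0$.

Rather than expand $\varrho$ term by term, we compare it with the charge density of the freely streaming limit,
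\begin{equation}
\label{free}
\bar\varrho(s,z)=\sum_\alpha q_\alpha\int f^\alpha_\infty(y,z-sy)\,dy.
\end{equation}
The Taylor coefficients of $\bar\varrho$ at $s=0$ are exactly the $\rho_{\ell,\infty}$. The difference $\varrho-\bar\varrho$ is a Duhamel integral in which $\mcE$ appears as a factor, and an integration by parts makes it smaller than $\mcE$ by one power of $s$. Hence $\varrho$ vanishes to the same order as $\bar\varrho$, whatever that order is. This proves Theorem \ref{T2}. For Theorem \ref{T1} with $m\ge1$ we choose $f^\alpha_\infty$ so that $\bar\varrho$ has size $s^m$. The force $s^{-1}\mcE$ should then be bounded, so \eqref{VPh} can be solved from $s=0$ like an ordinary Cauchy problem.

Both devices are borrowed from Landau damping. The integration by parts is the one that produces the Volterra equation for the density \cite{MV}. Fixed point arguments starting from $t=\infty$ were used on the circle in \cite{CM,HV}.

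\section{Preliminary Lemmas}
\label{sec:lemmas}

\subsection{Further Notation and Preliminary Estimates}
Put $L=L(s)=\ln(e/s)$. For functions of $s$, upper bounds written with $\lesssim$ hold on all of $(0,1]$. We drop the index $\alpha$ when a statement holds for every species, and norms of $h$ are then maxima over $\alpha$. Each $h$ is constant along its characteristics
\[
\dot Z=Y,\qquad \dot Y=\kappa s^{-1}\mcE(s,Z).
\]
The first two lemmas are standard.

\begin{lemma}
\label{Lfield}
Let $u\in W^k(\R^3)$ be supported in a ball of radius $R$. There is $C=C(k,R)$ such that
\begin{align}
\label{F1}
\nW{\nabla\Delta^{-1}u}{k}&\le C\nW{u}{k}&&\text{for }k\ge0,\\
\label{F2}
\nW{\nabla\Delta^{-1}u}{k}&\le C\big(r\nW{u}{k}+r^{1-k}\ln(e/r)\ninf{u}\big)&&\text{for }k\geq1,\ 0<r\le1.
\end{align}
\end{lemma}

\begin{proof}
The kernel $\Gamma(\xi)=\xi/(4\pi|\xi|^3)$ has uniformly bounded $L^1$ norm on balls of radius $R$, which gives \eqref{F1}. For \eqref{F2}, split $\Gamma$ with a smooth cutoff that equals $1$ for $|\xi|\le r$ and $0$ for $|\xi|\geq2r$. The inner part has $L^1$ norm $O(r)$, and for it we put the derivatives on $u$. The derivatives of order $j\le k$ of the outer part vanish for $|\xi|<r$ and are $O(|\xi|^{-2-j})$. Their $L^1$ norms on balls of radius $R$ are therefore $O(r^{1-k}\ln(e/r))$.
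\end{proof}

\begin{lemma}
\label{Ltransport}
Let $k\geq1$, and let $A(s,z)$ be continuous for $s>0$ with $\nW{A(s)}{k}\le1$. The solution of $\partial_sw+y\cdot\nabla_zw+A\cdot\nabla_yw=S$ with $w(0)=0$ satisfies
\[
\nW{w(s)}{j}\le C_k\int_0^s\nW{S(\sigma)}{j}\,d\sigma\qquad\text{for }0\le j\le k,\ 0\le s\le 1.
\]
\end{lemma}

\begin{proof}
The derivatives of orders $1,\dots,k$ of the vector field $(y,A)$ are bounded. By Gronwall's inequality, so are those of its flow between any two times in $[0,1]$. Integrate $S$ along the flow and apply the chain rule.
\end{proof}

\subsection{Preliminary Bounds on the Charge Density and the Field}
The next lemma is essentially contained in \cite{Pankavich}. The idea of Step 2 goes back to \cite{BD}.

\begin{lemma}
\label{Ldisp}
Let $f_0^\alpha\in C_c^2(\R^6)$ and assume \eqref{A}. Then $|z|\lesssim1$ and $|y|\lesssim L$ on the support of $h(s)$, the limit $\rho_{0,\infty}$ exists uniformly in $v$, $E_{0,\infty}\in W^1$, and
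\begin{equation}
\label{conv0}
\ninf{\varrho(s)-\rho_{0,\infty}}+\nW{\mcE(s)-E_{0,\infty}}{1}\lesssim sL^4.
\end{equation}
Moreover, \eqref{modscat} holds for some $f_\infty^\alpha\in C_c(\R^6)$.
\end{lemma}

\begin{proof}
\emph{\underline{Step 1:} The field gradient is integrable.}
By \eqref{A}, $\ninf{\mcE}\lesssim s^{-a}$ for some $a\in(0,\frac13)$. Integrating the characteristic equations from $s=1$ gives $|y|\lesssim s^{-a}$ and $|z|\lesssim1$ on the support of $h$. Differentiating \eqref{VPh} and integrating along characteristics gives
\begin{equation}
\label{grad}
\ninf{\nabla_yh(s)}\lesssim1+\int_s^1\ninf{\nabla_zh}\,d\sigma,\qquad
\ninf{\nabla_zh(s)}\lesssim1+\int_s^1\nW{\mcE}{1}\ninf{\nabla_yh}\,\frac{d\sigma}\sigma.
\end{equation}
Fix $\theta\in(3a,1)$ and let $D(s)=e+\ninf{\nabla_yh(s)}+s^\theta\ninf{\nabla_zh(s)}$. The bound on the support yields $\ninf{\varrho}\lesssim s^{-3a}$ and $\nW{\varrho}{1}\lesssim s^{-3a-\theta}D$. So \eqref{F2} with $r=s/D$ gives $\nW{\mcE}{1}\lesssim s^{-3a}L\ln D$. Inserting this in \eqref{grad} and using $s^\theta\le\sigma^\theta$, we find
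\[
D(s)\le C+C\int_s^1\big(\sigma^{-\theta}+\sigma^{\theta-1-3a}L(\sigma)\big)D\ln D\,d\sigma .
\]
The coefficient is integrable on $(0,1)$, so Gronwall's inequality, applied to the logarithm of the right side, shows that $D\lesssim1$. In particular $\nW{\mcE}{1}\lesssim s^{-3a}L$ is integrable on $(0,1)$.

\smallskip
\emph{\underline{Step 2:} The support of $h(s,z,\cdot)$ has bounded diameter.}
Choose $s_0>0$ with $\max_\alpha|\kappa_\alpha|\int_0^{s_0}\ninf{\nabla\mcE}\,d\sigma\le\frac12$. The claim is clear for $s\ge s_0$. For $s<s_0$, take two characteristics in the support of $h$ with $Z_1(s)=Z_2(s)$, and let $d$ be the maximum of $|Y_1-Y_2|$ on $[s,s_0]$. On this interval $|Z_1-Z_2|(\sigma)\le\sigma d$, and hence $|\dot Y_1-\dot Y_2|\le|\kappa|\ninf{\nabla\mcE}\,d$. Therefore $d\le|Y_1-Y_2|(s_0)+d/2$, and $d$ is bounded independently of $s$ and $z$.

\smallskip
\emph{\underline{Step 3:} Convergence of the density and field.}
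By Step 2, $\ninf{\varrho}\lesssim1$ and $\nW{\varrho}{1}\lesssim s^{-\theta}$. Lemma \ref{Lfield} with $r=s$ then gives $\ninf{\mcE}\lesssim1$ and $\nW{\mcE}{1}\lesssim L$. It follows that $|y|\lesssim L$ on the support of $h$, and \eqref{grad} gives $\ninf{\nabla_zh}\lesssim L^2$. Since $\partial_s\varrho=-\sum_\alpha q_\alpha\int y\cdot\nabla_zh^\alpha\,dy$, Step 2 now yields
\[
\nW{\varrho}{1}\lesssim L^2,\qquad\ninf{\partial_s\varrho}\lesssim L^3.
\]
Thus $\varrho(s)$ converges uniformly as $s\to0$, at the rate $sL^3$. The limit is $\rho_{0,\infty}$, because \eqref{dict} shows that $\int g(t,y,v)\,dy$ and $\int h(s,v,y)\,dy$ differ by $O(sL^6)$. Applying \eqref{F2} with $r=s$ to $\varrho(s)-\varrho(s/2)$ gives $\nW{\mcE(s)-\mcE(s/2)}{1}\lesssim sL^4$. Summing over $s,s/2,s/4,\dots$ proves \eqref{conv0}.

\smallskip
\emph{\underline{Step 4:} Modified scattering.}
Given $(x,v)$, let $y=x+\kappa\ln(s)E_{0,\infty}(v)$, $z=v+sy$, and $H(s,x,v)=h(s,z,y)$. This is the first term in \eqref{modscat}. By \eqref{VPh},
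\[
\partial_sH=\kappa E_{0,\infty}(v)\cdot\nabla_zh+\kappa s^{-1}\big(E_{0,\infty}(v)-\mcE(s,z)\big)\cdot\nabla_yh .
\]
On the support of $h$ we have $|z-v|\lesssim sL$, so $|E_{0,\infty}(v)-\mcE(s,z)|\lesssim sL^4$ by \eqref{conv0}. Hence $|\partial_sH|\lesssim L^4$, which proves \eqref{modscat} with a continuous limit. Along a characteristic in the support, the coordinates $v=Z-sY$ and $x=Y-\kappa\ln(s)E_{0,\infty}(v)$ satisfy $|\dot v|=|\kappa\mcE|\lesssim1$ and, by the same estimate, $|\dot x|\lesssim L^4$. They stay bounded, so the limit has compact support.
\end{proof}

\subsection{Comparison with Free Streaming}
In this subsection $m\geq1$, $f_0^\alpha\in C_c^{m+1}(\R^6)$, \eqref{A} holds, and $\rho_{0,\infty}\equiv0$.

\begin{lemma}
\label{Lreg}
The functions $h(s)$ and $g(1/s)$ are supported in a fixed compact set and are bounded in $W^{m+1}$, uniformly for $0<s\le1$. As $t\to\infty$, $g(t)$ converges in $C^m$ to a function $f_\infty\in C_c^m\cap W^{m+1}$.
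\end{lemma}

The proof is in Section \ref{sec:derivs}. By \eqref{conv0}, the integral
\[
I(s)=\int_0^s\nW{\mcE(\sigma)}{1}\,\frac{d\sigma}{\sigma}
\]
is finite. It controls the distance from $\varrho$ to the free density \eqref{free}.

\begin{lemma}
\label{Lcomp}
We have $\ninf{\varrho(s)-\bar\varrho(s)}\lesssim sI(s)$ and $\nW{\varrho(s)-\bar\varrho(s)}{1}\lesssim I(s)$.
\end{lemma}

\begin{proof}
Integrating \eqref{VPh} along the lines $z=v+\sigma y$ gives
\begin{equation}
\label{duhamel}
g(1/s,y,v)-f_\infty(y,v)=-\kappa\int_0^s(\mcE\cdot\nabla_yh)(\sigma,v+\sigma y,y)\,\frac{d\sigma}\sigma .
\end{equation}
Set $v=z-sy$, integrate in $y$, and sum over the species:
\[
(\varrho-\bar\varrho)(s,z)=-\sum_\alpha q_\alpha\kappa_\alpha\int_0^s\!\!\int(\mcE\cdot\nabla_yh^\alpha)\big(\sigma,z-(s-\sigma)y,y\big)\,dy\,\frac{d\sigma}\sigma .
\]
Since $h$ is bounded in $W^2$ and has bounded support, this proves the second estimate. Next, the $y$-divergence of the function $y\mapsto(\mcE h)(\sigma,z-(s-\sigma)y,y)$ integrates to zero. The inner integral above therefore equals
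\[
(s-\sigma)\int\big(\operatorname{div}_z(\mcE h^\alpha)\big)\big(\sigma,z-(s-\sigma)y,y\big)\,dy .
\]
This is $O(s\nW{\mcE(\sigma)}{1})$, which proves the first estimate.
\end{proof}

\section{Proofs of Theorems}
\label{sec:proofs}

We begin with Theorem \ref{T2}. The proof of Theorem \ref{T1} does not depend on it, and for $m\geq1$ uses only Lemmas \ref{Lfield} and \ref{Ltransport}.

\begin{proof}[Proof of Theorem \ref{T2}]
Lemma \ref{Lreg} provides $f_\infty$ and the bound on $\nW{g}{m+1}$.

\smallskip
\emph{\underline{Step 1:} The profiles.}
Since $f_\infty\in W^{m+1}$ has compact support, we may expand \eqref{free} in $s$ to order $m$, and its gradient to order $m-1$. The coefficients are $\rho_{\ell,\infty}$ and $\nabla\rho_{\ell,\infty}$, which vanish for $\ell<m$. Hence
\begin{equation}
\label{taylor}
\ninf{\bar\varrho(s)-s^m\rho_{m,\infty}}\lesssim s^{m+1},\qquad\nW{\bar\varrho(s)}{1}\lesssim s^m .
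\end{equation}
Apply \eqref{F1} to $\bar\varrho$, and \eqref{F2} with $k=1$ and $r=s$ to $\varrho-\bar\varrho$. By Lemma \ref{Lcomp},
\[
sI'(s)=\nW{\mcE(s)}{1}\lesssim s^m+sL\,I(s).
\]
As $I(0)=0$ and $L$ is integrable, Gronwall's inequality gives $I(s)\lesssim s^m$. Lemma \ref{Lcomp} and \eqref{taylor} now yield
\begin{equation}
\label{main}
\ninf{\varrho(s)-s^m\rho_{m,\infty}}\lesssim s^{m+1},\qquad\nW{\varrho(s)}{1}\lesssim s^m .
\end{equation}
The first bound, together with \eqref{F1}, is \eqref{T2a}.

\smallskip
\emph{\underline{Step 2:} Derivatives.}
Lemma \ref{Lreg} gives $\nW{\varrho}{m+1}\lesssim1$. Interpolating between this and the second bound in \eqref{main} by the Landau-Kolmogorov inequality, and then using \eqref{F1}, we get
\begin{equation}
\label{interp}
\nW{\varrho(s)}{k}+\nW{\mcE(s)}{k}\lesssim s^{m+1-k}\qquad\text{for }1\le k\le m+1.
\end{equation}
For $2\le k\le m+1$, apply the $W^1$ case of \eqref{F2}, with $r=s$, to the derivatives of $\varrho$ of order $k-1$:
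\[
\ninf{\nabla^k\mcE}\lesssim s\nW{\varrho}{k}+L\nW{\varrho}{k-1}\lesssim s^{m+2-k}L .
\]
By \eqref{dict}, this and the case $k=1$ of \eqref{interp} give \eqref{T2b}.

Finally, apply $\nabla_y^i\nabla_v^j$ to \eqref{duhamel}, where $i+j\le m$. The derivatives of $\nabla_yh$ that appear are bounded. Each $y$-derivative falling on $\mcE(\sigma,v+\sigma y)$ produces a factor $\sigma$, which makes up for the power of $\sigma$ that it costs in \eqref{interp}. So the derivatives of $\mcE(\sigma,v+\sigma y)$ that appear are $O(\sigma^{m+1-\max\{1,j\}})$. The exponent is positive, and integrating against $d\sigma/\sigma$ gives \eqref{T2c}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Since charges of both signs occur, we can fix $c_\alpha>0$ with $\sum_\alpha q_\alpha c_\alpha=0$, and we may assume $q_1\ne0$. Below, $\eps>0$ is small and the constants $C$ do not depend on $\eps$.

\smallskip
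\emph{\underline{Step 1:} The limit for $m\geq1$.}
Take smooth functions $\phi,\psi,\chi\geq0$ supported in the unit ball of $\R^3$, with $\int\phi=1$, $\psi\not\equiv0$, and $\chi=1$ on the support of $\phi$. Define
\[
f^\alpha_\infty(y,v)=\eps\big(c_\alpha\chi(y)+\delta_{\alpha1}q_1^{-1}\partial_1^m\phi(y)\big)\psi(v).
\]
These functions are nontrivial, and they are nonnegative once all the $c_\alpha$ are multiplied by a large constant. Their net charge density is $\sum_\alpha q_\alpha f_\infty^\alpha=\eps\,\partial_1^m\phi(y)\psi(v)$, which has integral zero. Integrating by parts $m$ times in \eqref{free} gives
\begin{equation}
\label{freeex}
\bar\varrho(s,z)=\eps s^m\int\phi(y)\,(\partial_1^m\psi)(z-sy)\,dy .
\end{equation}
Let $\bar h^\alpha(s,z,y)=f_\infty^\alpha(y,z-sy)$, so that $\partial_s\bar h+y\cdot\nabla_z\bar h=0$.

\smallskip
\emph{\underline{Step 2:} The contraction.}
Let $K=m+2$. Let $\mcX$ be the set of continuous functions $u$ on $[0,1]\times\R^3$ that are supported in $|z|\le3$ and satisfy $\nW{u(s)}{K}\le\sqrt\eps\,s^m$. This set is complete in the metric
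\[
d(u_1,u_2)=\sup_{0<s\le1}s^{-m}\ninf{u_1(s)-u_2(s)} .
\]
For $u\in\mcX$ put $A^\alpha=\kappa_\alpha s^{-1}\nabla\Delta^{-1}u$. By \eqref{F1}, $\nW{A(s)}{K}\le C\sqrt\eps\,s^{m-1}\le1$. Solve the linear problems
\[
\partial_sh^\alpha+y\cdot\nabla_zh^\alpha+A^\alpha\cdot\nabla_yh^\alpha=0,\qquad h^\alpha(0)=\bar h^\alpha(0),
\]
and set $Tu=\sum_\alpha q_\alpha\int h^\alpha\,dy$. Since $|A|\le1$, each $h\geq0$ is supported in $|y|\le2$, $|z|\le3$. The difference $h-\bar h$ vanishes at $s=0$ and solves the same equation with source $-A\cdot\nabla_y\bar h$. So Lemma \ref{Ltransport} gives
\begin{equation}
\label{close}
\nW{h(s)-\bar h(s)}{K}+\nW{Tu(s)-\bar\varrho(s)}{K}\le C\eps^{3/2}s^m .
\end{equation}
With \eqref{freeex} we obtain $\nW{Tu(s)}{K}\le C\eps s^m$, so $T$ maps $\mcX$ into itself. For $u_1,u_2\in\mcX$, the difference $h_1-h_2$ solves the equation of $h_1$ with source $(A_2-A_1)\cdot\nabla_yh_2$. This source is bounded by $C\eps s^{m-1}d(u_1,u_2)$, and Lemma \ref{Ltransport} gives $d(Tu_1,Tu_2)\le C\eps\,d(u_1,u_2)$.

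Hence $T$ has a fixed point $\varrho$, and the corresponding $h^\alpha$ solve \eqref{VPh}. By interpolation, their derivatives in $(z,y)$ up to order $K-1=m+1$ are continuous. The equation then provides the derivatives in $s$, so $h^\alpha\in C^{m+1}$ for $s>0$. Undoing \eqref{inv} gives a $C^{m+1}$ solution of \eqref{VP} for $t\geq1$. It is neutral because the flow preserves $\iint h^\alpha\,dy\,dz$.

\smallskip
\emph{\underline{Step 3:} The rates for $m\geq1$.}
Let $\Psi=\nabla\Delta^{-1}\partial_1^m\psi$. By \eqref{freeex}, \eqref{close}, and \eqref{F1},
\[
\nW{s^{-m}\varrho(s)-\eps\,\partial_1^m\psi}{K}+\nW{s^{-m}\mcE(s)-\eps\Psi}{K}\le C\eps\,(s+\sqrt\eps).
\]
We have $\partial_1^m\psi\not\equiv0$. Also $\nabla^k\Psi\not\equiv0$ for every $k$, because $\Psi$ is nonzero and vanishes at infinity, and so is not a polynomial. Fix $\eps$ small enough. Then, for small $s$ and $0\le k\le K$, both $\ninf{\varrho(s)}$ and $\ninf{\nabla^k\mcE(s)}$ are bounded above and below by positive multiples of $s^m$. By \eqref{dict}, these are the stated rates for $\rho$ and $\nabla_x^kE$, and \eqref{A} follows. By \eqref{close} and \eqref{dict}, $\ninf{g(t)-f_\infty}\lesssim t^{-m}$.

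To obtain a solution for $t\geq0$, replace $f^\alpha(t)$ by $f^\alpha(t+1)$. This replaces $f_\infty^\alpha(x,v)$ by $f^\alpha_\infty(x-v,v)$ and changes none of the rates.

\smallskip
\emph{\underline{Step 4:} The case $m=0$.}
We send the positive and negative charges outward at different speeds. Let $\phi_\pm\in C_c^\infty(\R^6)$ be nonnegative, of integral one, invariant under simultaneous rotations of $x$ and $v$, and supported where $|x|>1$ and $x\cdot v>2|x|$. Require also that $|v|<3$ on the support of $\phi_+$ and $|v|>6$ on that of $\phi_-$. Take $f_0^\alpha=\eps c_\alpha\phi_+$ if $q_\alpha\geq0$, and $f_0^\alpha=\eps c_\alpha\phi_-$ otherwise. Then $\mcM=0$.

By uniqueness the solution is spherically symmetric. Newton's formula
\[
E(t,x)=\frac{x}{4\pi|x|^3}\int_{|x'|\le|x|}\rho(t,x')\,dx'
\]
gives $|E(t,x)|\le C\eps|x|^{-2}$. Let $(X,V)$ be a characteristic of \eqref{VP} in the support of some $f^\alpha$. As long as $|X(t)|\geq1+t$, we have $|V(t)-V(0)|\le C\eps\le\frac12$, and therefore
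\[
|X(t)|\geq X(t)\cdot\frac{X(0)}{|X(0)|}>1+\frac32t.
\]
By continuity these bounds hold for all $t\geq0$. So $E$ vanishes for $|x|<1+t$, and \eqref{A} holds with $p=2$.

Lemma \ref{Ldisp} now gives \eqref{modscat} and \eqref{conv0}. The positive charges always have $|v|<4$ and the negative ones $|v|>5$, so
\[
\int_{|v|<4}\rho_{0,\infty}\,dv=\eps\sum_{q_\alpha>0}q_\alpha c_\alpha>0.
\]
Thus $\rho_{0,\infty}$ is not identically zero. Since $\operatorname{div}E_{0,\infty}=\rho_{0,\infty}$, neither are $E_{0,\infty}$ and $\nabla E_{0,\infty}$. The three rates follow from \eqref{conv0}.
\end{proof}

\begin{proof}[Proof of the claim in Remark \ref{Rcorr}]
Let $m\geq2$. Consider any $C^{m+1}$ solution with $\ninf{\rho}\lesssim t^{-m-3}$ and $\ninf{E}\lesssim t^{-m-2}$, for which each $g^\alpha(t)$ converges uniformly to some $f^\alpha_\infty\in C_c(\R^6)$. Along a characteristic, $(X-tV,V)$ has derivative $O(t^{-m-1})$. It therefore converges, and for $t\ge t_0$, with $t_0$ large, it stays within a fixed distance of its limit. The value of $f^\alpha$ on the characteristic is the value of $f^\alpha_\infty$ at that limit. Hence $f^\alpha(t_0)$ has compact support, and we take $t_0$ as the initial time.

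By \eqref{conv0}, $\rho_{0,\infty}\equiv0$. If the first nonzero $\rho_{\ell,\infty}$ had $\ell<m$, then Theorem \ref{T2}, with $\ell$ in place of $m$, would give $\ninf{\rho}\sim t^{-\ell-3}$, a contradiction. So Theorem \ref{T2} applies with $m$, and \eqref{T2b} gives $\ninf{\nabla_x^kE}=o(t^{-m-3})$ for $2\le k\le m$.
\end{proof}

\section{Derivatives of Inverted Distributions}
\label{sec:derivs}

It remains to prove Lemma \ref{Lreg}. This is ordinary propagation of regularity, because any positive power of $s$ in the bound for $\mcE$ makes the force integrable.

\begin{proof}[Proof of Lemma \ref{Lreg}]
As $\rho_{0,\infty}\equiv0$, \eqref{conv0} gives $\ninf{\varrho}+\nW{\mcE}{1}\lesssim sL^4$. So $s^{-1}\nW{\mcE}{1}$ is integrable, and the supports of $h(s)$ lie in a fixed compact set. Put $M_k(s)=1+\nW{h(s)}{k}$. Then $M_1\lesssim1$ by \eqref{grad} and Gronwall's inequality.

Let $\delta=1/(m+1)$. For $1\le j\le m+1$ we have $\nW{\varrho}{j}\lesssim M_j$, so \eqref{F2} with $r=s^\delta$ gives
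\[
\nW{\mcE}{j}\lesssim s^\delta M_j+s^{1-\delta(j-1)}L^5\lesssim s^\delta L^5M_j .
\]
Let $2\le k\le m+1$. Apply derivatives of order at most $k$ to \eqref{VPh} and integrate along characteristics, using difference quotients at the top order. The commutator with $y\cdot\nabla_z$ is $O(M_k)$. The commutator with the force term is $O\big(s^{-1}\sum_{j=1}^k\nW{\mcE}{j}M_{k+1-j}\big)$. Hence
\[
M_k(s)\lesssim1+\int_s^1\sigma^{\delta-1}L(\sigma)^5\sum_{j=1}^kM_j(\sigma)M_{k+1-j}(\sigma)\,d\sigma .
\]
If $M_{k-1}\lesssim1$, the sum is $O(M_k)$, and Gronwall's inequality gives $M_k\lesssim1$. Thus $M_{m+1}\lesssim1$.

By \eqref{dict}, $g(t)$ is also bounded in $W^{m+1}$ and supported in a fixed compact set. It converges uniformly by \eqref{modscat}, since $E_{0,\infty}\equiv0$. By interpolation it converges in $C^m$, and the limit belongs to $W^{m+1}$.
\end{proof}

\end{document}
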